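# Decidability of Mixed-Integer Nash Equilibrium Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study games in which every player minimizes a convex quadratic cost over a mixed-integer polyhedral set, both of which may depend on the rivals' strategies. General methods that find a pure Nash equilibrium or certify its non-existence assume bounded integer variables. We determine what is possible without this assumption. The existence of an exact equilibrium is undecidable, even for two players who solve mixed-integer linear problems of fixed dimension. Nevertheless, it is decidable whether $\varepsilon$-equilibria exist for every $\varepsilon>0$. If they do not, a finite branch-and-bound tree on split disjunctions proves this. Moreover, the infimum of the total regret, if finite, can be computed to any accuracy. These results fail without convexity. Exact existence becomes decidable if the constraints involve no continuous variables of the rivals, which covers all standard Nash equilibrium problems with convex quadratic costs. For these games and for bounded games, we also determine the exact complexity.

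**Keywords.** Generalized Nash equilibrium problems, Mixed-integer games, Decidability, Split disjunctions, Existential theory of the reals

## 1. Introduction

Models of energy markets, routing, and production often combine indivisible decisions with continuous quantities or prices. The resulting games need not have a pure Nash equilibrium (NE), so a complete algorithm must be able both to find an equilibrium and to prove that there is none. Duguet et al. (2025a) propose a branch-and-cut method for this task. It applies to standard and generalized Nash equilibrium problems (NEPs and GNEPs) with compact feasible sets and terminates under additional assumptions. In mixed-integer linear optimization, compactness is only a convenience, because a solvable instance always has a small solution. We ask whether the same is true for games, and which games can be solved by any algorithm at all.

### 1.1. Our Contribution

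We consider linear constraints and quadratic costs and impose no bounds on the variables. Let $\hat V(x)$ be the total regret of a feasible profile $x$, i.e., the Nikaido–Isoda gap function. Its zeros are the equilibria. Let $V^*$ be its infimum. For costs that are convex in the players' own variables, we prove the following.

1. It is decidable whether $V^*=0$. If $V^*>0$, finitely many split disjunctions certify this. If $V^*$ is finite, a profile with regret at most $V^*+\varepsilon$ can be computed for every $\varepsilon>0$ (Theorem 9).
2. It is undecidable whether $\hat V$ has a zero. This holds for two players, a fixed number of variables, shared constraints, and costs that are linear in the own variables (Theorem 14).
3. Suppose that no player's constraints involve continuous variables of her rivals. Then every game with an NE has one of at most exponential norm, and exact existence is decidable (Theorems 12 and 15).

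Thus one can decide whether the infimum of the regret is zero, but not whether the value zero is attained. The first result rests on a statement about arbitrary semi-algebraic sets, which also shows that one can decide whether such a set has positive distance from the integer lattice (Corollary 10).

The table summarizes the results. The class $\mathcal K$, defined in Section 5.3, combines $\Sigma_2^p$ with the existential theory of the reals $\exists\mathbb R$. It equals $\Sigma_2^p$ only if $\exists\mathbb R\subseteq\Sigma_2^p$.

| Games | Does an NE exist? | Is $V^*=0$? |
|---|---|---|
| convex costs, pure integer | $\Sigma_2^p$-complete | same question |
| convex costs, constraints coupled only via integer variables | $\mathcal K$-complete | decidable |
| arbitrary quadratic costs, bounded variables | $\mathcal K$-complete | decidable |
| convex costs, general | undecidable | decidable |
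| arbitrary quadratic costs, pure-integer NEPs | undecidable | undecidable |

### 1.2. Related Work

Köppe et al. (2011) introduce integer programming games, and Carvalho et al. (2018) prove that deciding the existence of equilibria is $\Sigma_2^p$-hard. Cutting-plane methods for finite games are due to Dragotto and Scatamacchia (2023) and Hao et al. (2026). Mixed-integer GNEPs are treated by Sagratella (2019), Harks and Schwarz (2025), and Duguet et al. (2025a,b). If the integer variables are bounded and the data are polynomial, decidability already follows from Tarski's theorem. For unbounded convex-quadratic games on lattices, Sankaranarayanan (2024) gives conditions under which best-response iterations stay bounded or diverge.

The closest work is that of Duguet et al. (2026), who determine which linear-quadratic mixed-integer games have rational equilibria. In their irrational examples, indifference between two integer choices forces a quadratic equation. Our lower bounds build on this mechanism. Their positive result concerns NEPs with costs linear in the own variables, and it gives a finite algorithm if there are finitely many integer profiles.

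Integer feasibility is undecidable for quadratic constraints (Jeroslow 1973) and decidable for convex semi-algebraic sets (Khachiyan and Porkolab 2000). Gao et al. (2012) obtain decidability up to a tolerance for real sentences with bounded quantifiers. Peterzil and Starchenko (2018) describe the closure of a semi-algebraic set modulo a lattice by means of asymptotic flats. The geometry behind Theorems 7 and 8 follows this idea. We add finite certificates and effectivity, and we show that rounding along such flats does not increase the regret in the limit.

Conformal decompositions go back to Graver (1975) and Cook et al. (1986). Murota et al. (2004) use them for convex objectives, and Hemmecke et al. (2009) apply them to games. The idea of replacing a real vector by short integer data with the same sign pattern is due to Frank and Tardos (1987).

## 2. Problem Statement

Each player $i\in N=\{1,\dots,n\}$ solves

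$$
\min_{x_i}\ \pi_i(x)=\tfrac12x_i^\top Q_ix_i+(C_ix_{-i}+d_i)^\top x_i
\quad\text{s.t.}\quad A_ix_i+B_ix_{-i}\le b_i,\quad x_i\in\mathbb Z^{k_i}\times\mathbb R^{l_i}.
$$

The $Q_i$ are symmetric and all data are integral, which for rational data is a matter of scaling. Let $L$ be the encoding length, $p$ the total number of variables, and $k$ the number of integer variables. The superscripts "int" and "con" select integer and continuous coordinates or the corresponding columns. We write $Q=0$ if all $Q_i$ vanish, and similarly for $C$, $B$, and $B^{\rm con}$. The norm $\|\cdot\|$ is the maximum norm.

The game is an *NEP* if $B=0$, and it is *player-convex* if all $Q_i$ are positive semidefinite. It is *bounded* if each player's constraints include lower and upper bounds on all her variables. It has *shared constraints* if all players face the same system.

Let $M=\{x\in\mathbb R^p:x^{\rm int}\in\mathbb Z^k\}$, let $\hat W\subseteq\mathbb R^p$ be the polyhedron defined by all linear constraints, and let $W=\hat W\cap M$. The slack and the gradient of player $i$ are

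$$
s_i(x)=b_i-A_ix_i-B_ix_{-i},\qquad \gamma_i(x)=Q_ix_i+C_ix_{-i}+d_i .
$$

A vector $\delta\in\mathbb R^{k_i+l_i}$ is *feasible at $x$* if $A_i\delta\le s_i(x)$, and it is a *move* if $\delta^{\rm int}$ is integral. Its *gain* is

$$
\Gamma_i(x,\delta)=\pi_i(x)-\pi_i(x_i+\delta,x_{-i})=-\gamma_i(x)^\top\delta-\tfrac12\delta^\top Q_i\delta .
$$

For $x\in W$, the regret $\hat V_i(x)\in[0,\infty]$ is the supremum of the gains of all feasible moves of player $i$. We set $\hat V=\sum_i\hat V_i$ and $V^*=\inf_{x\in W}\hat V(x)$. A profile $x\in W$ is an *$\varepsilon$-NE* if $\hat V(x)\le\varepsilon$, and an *NE* if $\hat V(x)=0$.

A set is *semi-algebraic* if it is defined by a first-order formula over the ordered field $\mathbb R$ with rational coefficients. A function $f:\mathbb R^p\to[0,\infty]$ is semi-algebraic if $\{(x,\eta):f(x)\le\eta\}$ is. By Tarski's theorem, first-order sentences with algebraic parameters are decidable, and algebraic points of nonempty semi-algebraic sets can be computed (Basu et al. 2006).

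We repeatedly use the following standard decomposition.

**Lemma 1.** *Let $H\subseteq\mathbb Z^q$ contain the unit vectors and have entries of absolute value at most $h$. Every $w\in\mathbb R^q$ can be written as $\sum_{j=1}^r\lambda_jv_j$ with $r\le q$, $\lambda_j>0$, $v_j\in\mathbb Z^q$, and $\|v_j\|\le(qh)^q$, such that for all $a\in H$, each $a^\top v_j$ is zero or has the sign of $a^\top w$.*

*Proof.* The vectors satisfying the sign condition form a pointed polyhedral cone containing $w$. By Cramer's rule, its extreme rays have integer generators of the stated norm. Now apply Carathéodory's theorem. ∎

Let $H_i$ consist of the unit vectors and the rows of $A_i$. In a player-convex game, symmetric Gaussian elimination gives $Q_i=\sum_h\mu_hu_hu_h^\top$ with $\mu_h>0$ and integer vectors $u_h$ of polynomial encoding length. We then add the $u_h$ to $H_i$. Fix an integer $\rho\le2^{\mathrm{poly}(L)}$ that is at least $p$ times the norm bound of Lemma 1 for every $H_i$. In a bounded game, let $\rho$ also exceed the range of every variable.

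Vectors $v,w$ of player $i$ are *conformal* if $(a^\top v)(a^\top w)\ge0$ for all $a\in H_i$. For a player-convex game, $x\in\hat W$, and pairwise conformal $w_1,\dots,w_r$, the following facts hold.

- **(F1)** If $\sum_jw_j$ is feasible at $x$, then so is $\sum_j\theta_jw_j$ for all $\theta\in[0,1]^r$. Indeed, in each row the new value lies between zero and the old value.
- **(F2)** $\Gamma_i(x,\sum_jw_j)\le\sum_j\Gamma_i(x,w_j)$, because all products $w_j^\top Q_iw_h$ are nonnegative.
- **(F3)** $\Gamma_i(x,\cdot)$ is concave and vanishes at zero. Hence $\Gamma_i(x,tw)\le t\,\Gamma_i(x,w)$ for $t\ge1$.

## 3. The Algorithm

In this section and the next, the game is player-convex. The regret involves infinitely many integer deviations. We first approximate it by a semi-algebraic function, in which long steps may have fractional length.

**Definition 2.** Let $T\ge1$ be an integer. A *$T$-combination* of player $i$ is a vector $\delta=\delta^0+\sum_{j=1}^pt_jg_j$, where $\delta^0$ is a move, the $g_j$ are integer vectors, $\delta^0,g_1,\dots,g_p$ are pairwise conformal and have norm at most $\rho$, and $t_j\in\{0,\dots,T\}\cup[T,\infty)$.

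For $x\in\hat W$, let $f_{T,i}(x)$ be the supremum of the gains of all $T$-combinations of player $i$ that are feasible at $x$. We set $f_T=\sum_if_{T,i}$ on $\hat W$ and $f_T=\infty$ elsewhere.

Only finitely many $g_j$ and integer parts of $\delta^0$ occur. Thus $f_T$ is semi-algebraic, and a defining formula can be computed. Moreover, every move is a $T$-combination with integral $t_j$. To see this, apply Lemma 1 and take $g_j=v_j$, $t_j=\lfloor\lambda_j\rfloor$, and $\delta^0=\sum_j(\lambda_j-t_j)v_j$.

**Lemma 3.** *On $W$, we have $\hat V\le f_T\le(1+2p/T)\hat V$.*

*Proof.* The first inequality follows from the preceding observation. For the second, fix $i$ and $x$ with $\hat V_i=\hat V_i(x)<\infty$, write $\Gamma=\Gamma_i(x,\cdot)$, and let $\delta$ be a feasible $T$-combination. By (F1), $\lfloor t_j\rfloor g_j$ is a feasible move. Since $t_j=0$ or $t_j\ge1$, (F3) gives $\Gamma(t_jg_j)\le2\hat V_i$.

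The feasible move $\delta'=\delta^0+\sum_j\lfloor t_j\rfloor g_j$ satisfies

$$
\delta'=\Big(1-\frac1T\Big)\delta+\frac1T\delta'',\qquad \delta''=\delta-\sum_jT(t_j-\lfloor t_j\rfloor)g_j .
$$

Since $0\le T(t_j-\lfloor t_j\rfloor)\le t_j$, the vector $\delta''$ is a convex combination of the vectors $\delta-\sum_{j\in J}t_jg_j$ with $J\subseteq\{1,\dots,p\}$. By (F2), each of these has gain at least $\Gamma(\delta)-2p\hat V_i$. Concavity now yields $\hat V_i\ge\Gamma(\delta')\ge\Gamma(\delta)-(2p/T)\hat V_i$. ∎

The regret is discontinuous, and a small change in a gradient can be multiplied by an arbitrarily long move. Closeness to $M$ is therefore not enough for rounding. We need the following stronger notion.

**Definition 4.** A *rounding sequence* consists of points $x^\nu\in\mathbb R^p$ and $\tilde x^\nu\in M$ with $\tilde x^\nu-x^\nu\to0$ such that, for each $a\in\mathbb Z^p$, either $a^\top\tilde x^\nu=a^\top x^\nu$ for all $\nu$ or $|a^\top x^\nu|\to\infty$.

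**Lemma 5.** *If a rounding sequence satisfies $\limsup_\nu f_T(x^\nu)\le\alpha<\infty$, then $\tilde x^\nu\in W$ for large $\nu$ and $\limsup_\nu\hat V(\tilde x^\nu)\le\alpha$.*

*Proof.* Fix $\theta\in(0,1/2]$ and a player, whose index we omit. Write $x=x^\nu$ and $\tilde x=\tilde x^\nu$. The statements below hold for large $\nu$, uniformly over all moves, because they involve only finitely many linear forms.

We have $x\in\hat W$. Each slack either agrees at $x$ and $\tilde x$, or it tends to $+\infty$ while the difference tends to zero. This has two consequences.

- **(a)** $0\le s(\tilde x)\le2s(x)$. In particular, $\tilde x\in W$.
- **(b)** If $\delta$ and $\delta'$ are feasible at $\tilde x$ and $\|\delta'\|\le(1+2pT)\rho$, then $\delta'$ and $(1-\theta)\delta+\theta\delta'$ are feasible at $x$.

Call an integer vector $g$ with $\|g\|\le\rho$ *steep* if $|\gamma(x^\nu)^\top g|\to\infty$. If $g$ is not steep, then $\gamma(\tilde x)^\top g=\gamma(x)^\top g$. If a steep $g$ is feasible at $\tilde x$, then it is feasible at $x$ by (b), so $\Gamma(x,g)\le\alpha+1$. Thus $\gamma(x)^\top g$ is large and positive. It follows that $\gamma(\tilde x)^\top g>0$ and $\Gamma(\tilde x,tg)\le0$ for all $t\ge0$.

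Now let $\delta$ be a move that is feasible at $\tilde x$, written as a $T$-combination with integral $t_j$. By (F1) and (F2), deleting the steep terms preserves feasibility and does not lower the gain at $\tilde x$. We may therefore assume that there are none, so that

$$
\Gamma(\tilde x,\delta)-\Gamma(x,\delta)=(\gamma(x)-\gamma(\tilde x))^\top\delta^0=o(1).
$$

Write $\delta=\delta'+\delta''$, where $\delta''$ collects the terms with $t_j>2T$. Both $\delta''/2$ and $\delta'+(1-\theta)\delta''=(1-\theta)\delta+\theta\delta'$ are $T$-combinations. They are feasible at $x$ by (F1), (a), and (b).

Let $\varphi=f_{T,i}(x)$. Then (F3) gives $\Gamma(x,\delta'')\le2\varphi$, and (F2) gives $\Gamma(x,\delta')\ge\Gamma(x,\delta)-2\varphi$. By concavity,

$$
\varphi\ge\Gamma\big(x,(1-\theta)\delta+\theta\delta'\big)\ge\Gamma(x,\delta)-2\theta\varphi .
$$

Hence $\hat V_i(\tilde x)\le(1+2\theta)f_{T,i}(x)+o(1)$. Sum over the players and let $\theta\to0$. ∎

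The algorithm works for an arbitrary semi-algebraic function $f:\mathbb R^p\to[0,\infty]$ and searches for two kinds of certificates. The first kind consists of *split sets*

$$
\{x:\beta<a^\top x<\beta+1\},\qquad a\in\mathbb Z^p,\quad a^{\rm con}=0,\quad\beta\in\mathbb Z .
$$

These contain no point of $M$. Fix an enumeration $S_1,S_2,\dots$ of all split sets.

The second kind describes how points with small values of $f$ move off to infinity. For an orthonormal tuple $e=(e_1,\dots,e_r)$ in $\mathbb R^p$ with $r\ge0$, let $U(e)$ be the smallest rational subspace containing all $e_j$. Let $U(e)^{\rm int}$ be its projection onto the integer coordinates.

**Definition 6.** A pair $(e,z)$ with $z\in\mathbb Z^k$ is an *escape certificate* for $f$ if there is a constant $K$ such that, for every real $t\ge1$, some $x$ satisfies

$$
\begin{gathered}
f(x)\le1/t,\qquad x^{\rm int}-z\in U(e)^{\rm int},\qquad\Big\|x-\sum_{j=1}^r(e_j^\top x)e_j\Big\|\le K,\\
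e_j^\top x\ge t\,e_{j+1}^\top x\quad(1\le j<r),\qquad e_r^\top x\ge t .
\end{gathered}\tag{1}
$$

For $r=0$, the second line is void.

If $e$ has algebraic entries, we can compute $U(e)$. We expand the $e_j$ in a $\mathbb Q$-basis of a number field and take the span of the rational coefficient vectors. The condition in Definition 6 is then a first-order sentence. Fix an enumeration of all pairs $(e,z)$ with algebraic $e$.

**Algorithm 1.** For $\nu=1,2,\dots$, do the following.

1. If $\{x:f(x)\le1/\nu\}\subseteq S_1\cup\dots\cup S_\nu$, return these split sets.
2. If the $\nu$-th pair is an escape certificate for $f$, return it.

Both tests are decidable by Tarski's theorem. The output of Step 1 is a finite branch-and-bound tree: after branching on the $\nu$ disjunctions $a^\top x\le\beta$ or $a^\top x\ge\beta+1$, we have $f>1/\nu$ on the continuous relaxation of every leaf.

**Theorem 7.** *If Algorithm 1 returns split sets in iteration $\nu$, then $f>1/\nu$ on $M$. If it returns an escape certificate, then there is a rounding sequence along which $f(x^\nu)\to0$.*

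*Proof.* The first statement is immediate. For the second, let $U=U(e)$. By semi-algebraic choice (van den Dries 1998, Chapter 6), there is a semi-algebraic curve $t\mapsto x(t)$ satisfying (1).

If $a\in\mathbb Z^p$ is not orthogonal to $U$, then $a^\top e_j\ne0$ for some $j$. For the first such $j$, (1) gives $a^\top x(t)=(a^\top e_j+o(1))\,e_j^\top x(t)$. Hence

$$
|a^\top x(t)|\to\infty\quad\text{for all }a\in\mathbb Z^p\setminus U^\perp .\tag{2}
$$

Choose a unimodular $k\times k$ matrix with row blocks $F$ and $F'$ such that $\ker F=U^{\rm int}$. Then $Fx(t)^{\rm int}=Fz$ for all $t$. Semi-algebraic functions have Puiseux expansions at infinity (Basu et al. 2006, Chapter 3). Thus there are a positive integer $q$ and a vector $P$ of real polynomials with

$$
F'x(\tau^q)^{\rm int}=P(\tau)+o(1)\qquad(\tau\to\infty).
$$

For every nonzero integer vector $c$, the form $c^\top F'$ does not vanish on $U^{\rm int}$. By (2), the polynomial $c^\top P$ is nonconstant. Integration by parts shows that $\int_0^R\exp(2\pi\mathrm i\,c^\top P(\tau))\,d\tau$ is bounded in $R$. By Weyl's criterion (Kuipers and Niederreiter 1974, Chapter 1, §9), the curve $P$ is equidistributed modulo one. Hence there are $t_\nu\to\infty$ such that, for $x^\nu=x(t_\nu)$, the distance of $F'(x^\nu)^{\rm int}$ from the integer vectors tends to zero.

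The linear map $u\mapsto F'u^{\rm int}$ is surjective on $U$. So there are $u^\nu\in U$ with $u^\nu\to0$ such that $F'(x^\nu+u^\nu)^{\rm int}$ is integral. (If $F'$ has no rows, take $t_\nu=\nu$ and $u^\nu=0$.) The vector $F(x^\nu+u^\nu)^{\rm int}=Fz$ is integral as well. By unimodularity, $\tilde x^\nu=x^\nu+u^\nu$ lies in $M$.

Integer forms orthogonal to $U$ agree at $x^\nu$ and $\tilde x^\nu$, and all others diverge by (2). Finally, $f(x^\nu)\le1/t_\nu$. ∎

## 4. Finite Termination

We now show that one of the two certificates always exists.

**Theorem 8.** *Algorithm 1 terminates for every semi-algebraic $f$.*

*Proof.* Suppose that Step 1 never succeeds. Choose $y^\nu\notin S_1\cup\dots\cup S_\nu$ with $f(y^\nu)\le1/\nu$. We pass to subsequences repeatedly.

If the sequence is bounded, let $r=0$. Otherwise, we may assume that $\|y^\nu\|_2\to\infty$ and $y^\nu/\|y^\nu\|_2\to e_1$. The remainder $y^\nu-(e_1^\top y^\nu)e_1$ is orthogonal to $e_1$, and its norm is $o(e_1^\top y^\nu)$. We repeat the argument with the remainder. After $r\le p$ steps, we obtain an orthonormal tuple $e$ such that

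$$
y^\nu-\sum_j(e_j^\top y^\nu)e_j\ \text{ is bounded},\qquad\frac{e_j^\top y^\nu}{e_{j+1}^\top y^\nu}\to\infty\ \ (j<r),\qquad e_r^\top y^\nu\to\infty .
$$

Let $U=U(e)$, and choose $F$ as in the proof of Theorem 7. Each row of $F$, padded with zeros, is a vector $a$ orthogonal to $U$. Hence $a^\top y^\nu$ is bounded. Only finitely many split sets with normal $a$ correspond to this bounded range, and $y^\nu$ eventually avoids all of them. So $a^\top y^\nu$ is an integer for large $\nu$.

On a subsequence, $F(y^\nu)^{\rm int}$ is therefore a constant integer vector. By unimodularity, it equals $Fz$ for some $z\in\mathbb Z^k$. For any $t$, the points $y^\nu$ with large $\nu$ satisfy (1). Thus $(e,z)$ is an escape certificate.

It remains to make $e$ algebraic. Let $\mathcal A$ be the set of orthonormal tuples $e'\in U^r$ that satisfy the condition of Definition 6 with this $z$ and with the fixed space $U$ in place of $U(e')$. The set $\mathcal A$ is semi-algebraic and contains $e$. By Lemma 16 in the appendix, it contains an algebraic tuple $e'$ such that every rational vector orthogonal to all $e'_j$ is orthogonal to all $e_j$. Thus $U(e')=U$, and Step 2 eventually succeeds. ∎

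This gives our main result.

**Theorem 9.** *The following tasks can be solved in finite time for every player-convex game.*

*(a) Decide whether $V^*=0$, i.e., whether an $\varepsilon$-NE exists for every $\varepsilon>0$. If not, return finitely many split sets that certify $V^*>0$.*

*(b) Given rational $\alpha\ge0$ and $\varepsilon>0$, return an $(\alpha+\varepsilon)$-NE with algebraic coordinates or a certificate for $V^*>\alpha$.*

*In particular, if $V^*$ is finite, it can be computed to any accuracy.*

*Proof.* Choose $T$ such that $\kappa=1+2p/T$ satisfies $\kappa^2\alpha<\alpha+\varepsilon$. Run Algorithm 1 on $f=\max\{f_T-\kappa\alpha,0\}$. It terminates by Theorem 8.

If it returns split sets in iteration $\nu$, then $f_T>\kappa\alpha+1/\nu$ on $W$. Lemma 3 gives $V^*\ge\alpha+1/(\kappa\nu)>\alpha$. Otherwise, Theorem 7 and Lemma 5 give $V^*\le\kappa\alpha$. For $\alpha=0$, this proves (a).

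In the second case, some $x\in W$ has $\hat V(x)<(\alpha+\varepsilon)/\kappa$, and thus $f_T(x)\le\alpha+\varepsilon$. We enumerate the integer parts and test for each of them whether this inequality has a solution. The search stops, and any solution is an $(\alpha+\varepsilon)$-NE by Lemma 3. This proves (b).

For the last statement, apply (b) to $\alpha=0,\varepsilon,2\varepsilon,\dots$ until a profile is returned. ∎

The same algorithm decides a metric variant of Hilbert's tenth problem.

**Corollary 10.** *It is decidable whether a given semi-algebraic set $S\subseteq\mathbb R^p$ has positive distance from $\mathbb Z^p$.*

*Proof.* Apply Theorems 7 and 8 with $k=p$ and $f=\operatorname{dist}(\cdot,S)$. Split sets bound the distance from below. A rounding sequence with $f(x^\nu)\to0$ satisfies $f(\tilde x^\nu)\to0$. ∎

## 5. Exact Equilibria

We turn to the question of whether $\hat V$ has a zero. We first treat the decidable cases, then prove undecidability, and finally determine the complexity.

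### 5.1. Standard NEPs and Integer Coupling

We begin with a finite description of the equilibrium conditions. Fix a player and omit her index. Let $I_0(x)$ be the set of her constraints with zero slack at $x$.

Call $x\in W$ *stationary* if, for every player, $\gamma(x)^\top\delta\ge0$ holds for all $\delta$ with $\delta^{\rm int}=0$ and $A_{I_0(x)}\delta\le0$. By Lemma 1, it suffices to check integer vectors $\delta$ with $\|\delta\|\le\rho$. Stationarity implies that $\gamma(x)^{\rm con}$ lies in the row space of $A_{I_0(x)}^{\rm con}$.

A *rule* of the player is a pair $(z,I)$, where $z\in\mathbb Z^{k_i}$ with $\|z\|\le\rho$ and $I$ is a set of her constraints. Consider the linear system in $u\in\mathbb R^{l_i}$ given by

$$
A_I(z,u)=s_I(x),\qquad\big(\gamma(x)+Q(z,u)\big)^{\rm con}\in\operatorname{rowspace}(A_I^{\rm con}).\tag{3}
$$

It can be written as $Du=h(x)$ with a constant matrix $D$ and an affine map $h$. Let $\delta_{z,I}(x)=(z,D^+h(x))$, where $D^+$ is the pseudoinverse. This affine map can be computed in polynomial time. The rule is *active* at $x$ if (3) is solvable and $\delta_{z,I}(x)$ is feasible at $x$ and has norm at most $\rho^3$.

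**Lemma 11.** *In a player-convex or bounded game, $x\in W$ is an NE if and only if it is stationary and $\Gamma(x,\delta_{z,I}(x))\le0$ holds for all active rules of all players.*

*Proof.* Both conditions are clearly necessary. Conversely, let $x$ be stationary, and suppose that some player has a feasible move with positive gain. We claim that there is $z$ with $\|z\|\le\rho$ such that, among the feasible moves with integer part $z$, the maximal gain is positive and is attained at a move of norm at most $\rho^2$.

For bounded games this is clear. In the player-convex case, write the improving move as a combination with integral $t_j$. By (F1) and (F2), $\delta^0$ or some $g_j$ is a feasible move with positive gain. Let $z$ be its integer part.

Decompose any feasible move with integer part $z$ as $\sum_j\lambda_jv_j$ according to Lemma 1. The terms with $v_j^{\rm int}=0$ sum to a feasible move, whose gain is nonpositive by stationarity. Deleting them preserves feasibility and, by (F2), does not lower the gain. For all other terms, the sign condition gives $\lambda_j\le\|z\|\le\rho$. The remaining move thus has norm at most $\rho^2$, and the claim follows by compactness.

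Among the maximizers, let $(z,u^*)$ have the smallest Euclidean norm. Then $\|(z,u^*)\|\le\rho^3$. Let $I$ be the set of constraints that are tight for this move. On the affine space $\{u:A_I(z,u)=s_I(x)\}$, all points near $u^*$ are feasible, so $u^*$ is a local maximizer of the gain. The gain is quadratic. Hence it is concave on this space, and its maximizers there are the solutions of (3).

Solutions of (3) near $u^*$ are feasible and have the same gain. Therefore $u^*$ is locally, and hence globally, the solution of smallest norm. So $(z,u^*)=\delta_{z,I}(x)$, and this rule is active and has positive gain. ∎

Membership in $\hat W$, the sets $I_0(x)$, stationarity, and the activity of rules are determined by the signs of finitely many affine functions of $x$. We call these the *affine tests*. The gains $\Gamma(x,\delta_{z,I}(x))$ are the *quadratic tests*. After scaling, all tests have integer coefficients of polynomial encoding length.

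**Theorem 12.** *Consider a player-convex game with $B^{\rm con}=0$, or with $Q=0$ and $C=0$. If it has an NE, then it has one of norm at most $2^{\mathrm{poly}(L)}$.*

*Proof.* Let $x^*$ be an NE. View the affine tests as linear forms in $(1,x)$, and apply Lemma 1 to these forms and the unit vectors. This gives

$$
(1,x^*)=\sum_j\lambda_j(v_{j0},r_j),\qquad v_{j0}\ge0 .
$$

Let $J=\{j:v_{j0}=0\}$. For $j\notin J$, we have $\lambda_j\le1$. For $j\in J$, set $m_j^*=\lceil\lambda_j\rceil-1$, and define

$$
x(m)=x^*+\sum_{j\in J}(m_j-m_j^*)r_j,\qquad m\in\mathbb Z_{\ge0}^J .
$$

Then $x(m)\in M$ and $\|x(0)\|\le2^{\mathrm{poly}(L)}$. All coefficients in the decomposition remain positive, so every affine test has the same sign at $x(m)$ as at $x^*$. In particular, $x(m)$ is feasible and stationary, with the same sets $I_0$ and the same active rules.

For an active rule, $\delta_{z,I}(x(m))$ is affine in $m$ and bounded. It is therefore a constant vector $\bar\delta=(z,u)$. With the integer vectors $c_j=\gamma(x(0)+r_j)-\gamma(x(0))$, the quadratic test becomes

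$$
\sum_{j\in J}(c_j^\top\bar\delta)\,m_j\ge\Gamma(x(0),\bar\delta).\tag{4}
$$

All numbers in (4) have absolute value at most $2^{\mathrm{poly}(L)}$. We show that the coefficients $c_j^\top\bar\delta$ are rational, with a common denominator at most $2^{\mathrm{poly}(L)}$.

If $Q=0$ and $C=0$, they vanish. So let $B^{\rm con}=0$ and write $x=x(0)$. Subtracting (3) at $x$ from (3) at $x+r_j$ shows that $c_j^{\rm con}$ lies in the row space of $A_I^{\rm con}$. By stationarity at both points, it also lies in the row space of $A_{I_0}^{\rm con}$.

The vectors $w=A_I^{\rm con}(x_i^{\rm con}+u)$ and $w_0=A_{I_0}^{\rm con}x_i^{\rm con}$ are integral, since the corresponding constraints are tight and all their other terms are integral. Consequently,

$$
c_j^\top\bar\delta=(c_j^{\rm int})^\top z+(c_j^{\rm con})^\top\big((A_I^{\rm con})^+w-(A_{I_0}^{\rm con})^+w_0\big).
$$

A common denominator of the entries of the two pseudoinverses has the required size.

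We clear denominators in (4) and round up the right-hand side. By Lemma 11, $x(m)$ is an NE if and only if $m$ satisfies the resulting inequalities. Each of them has polynomial encoding length, and $m^*$ is a solution. Such a system has a nonnegative integer solution of polynomial encoding length, regardless of the number of inequalities (Schrijver 1986, Corollary 17.1b). This solution gives the desired NE. ∎

### 5.2. Generalized Nash Equilibrium Problems

All our lower bounds use one two-player construction. Player 1 chooses a vector $v$ from a mixed-integer polyhedral set $\mathcal P$, together with binary variables $z_1,z_2$. Player 2 chooses a binary variable $z_3$ and the variables of several independent *blocks*.

A block is a problem $\min_y\phi(y,v)$ with linear constraints, parameterized by $v$, together with a *flag*. The flag is an affine function of $y$ that takes nonnegative integer values on feasible points. The block *accepts* $v$ if it has an optimal solution with flag zero. With $\zeta$ denoting the sum of all flags, the costs are

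$$
\pi_1=z_1(1-2\zeta)+z_2(1-2z_3),\qquad\pi_2=z_3(1-2z_1+2z_2)+\sum_{\text{blocks}}\phi(y,v).
$$

**Lemma 13.** *This game has an NE if and only if some $v\in\mathcal P$ is accepted by all blocks. The same holds if all constraints are shared.*

*Proof.* In an NE, all blocks are solved optimally and $z_2=z_3$. Moreover, $z_3=1$ holds exactly if $z_1=1$ and $z_2=0$. This excludes $z_1=1$, so $\zeta=0$.

Conversely, an accepted $v$, optimal block solutions with flag zero, and $z_1=z_2=z_3=0$ form an NE. Sharing the constraints changes nothing, since $\pi_1$ does not depend on $v$ and the variables $z_j$ are only required to be binary. ∎

We use three types of blocks, each in two copies with different flags. The parameters $t,w,c,a_j$ are affine functions of $v$, and $t\in[0,1]$ on $\mathcal P$.

**Product blocks.** Minimize $cy_0-wy_1$ subject to $y_0\in\{0,1\}$, $0\le y_1\le y_0$, and $t+y_0-1\le y_1\le t$. The constraints say that $y_1=ty_0$, so the two possible values are $0$ and $c-wt$. The copies with flags $y_0$ and $1-y_0$ both accept if and only if $c=wt$.

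**Square blocks.** Minimize $cy_0+y_1^2-2ty_1$ subject to $y_0\in\{0,1\}$ and $0\le y_1\le y_0$. With the same flags, both copies accept if and only if $c=t^2$.

**Nonconvex blocks.** For nonnegative integers $a_1,a_2,a_3$, minimize

$$
\phi=\sum_{j=1}^3(y_j^2-2a_jy_j)+2y_3(y_1+y_2)\quad\text{over }y\in\mathbb Z_{\ge0}^3 .
$$

Let $\eta=\|(y_1,y_2)\|_2$ and $\mu=\max\{\|(a_1,a_2)\|_2,a_3\}$. By the Cauchy–Schwarz inequality and $y_1+y_2\ge\eta$,

$$
\phi\ge(\eta+y_3)^2-2\mu(\eta+y_3)\ge-\mu^2 .
$$

The best value with $y_3=0$ is $-a_1^2-a_2^2$, and the best value with $y_1=y_2=0$ is $-a_3^2$. Hence the copies with flags $y_3$ and $y_1+y_2$ both accept if and only if $a_1^2+a_2^2=a_3^2$.

**Theorem 14.** *The existence of an NE is undecidable for two-player games with a fixed number of variables in each of the following classes:*

*(a) games with $Q=0$ and shared constraints;*

*(b) player-convex games with $C=0$;*

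*(c) pure-integer NEPs with indefinite $Q$.*

*In class (c), it is even undecidable whether $V^*=0$ or $V^*\ge1$.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem (Matiyasevich 1993), there is a fixed polynomial equation with one integer parameter whose solvability in nonnegative integers is undecidable. We introduce variables for its subterms and use

$$
2ab=(a+b+1)^2-(a+1)^2-(b+1)^2+1 .
$$

This gives an equivalent system of fixed size in nonnegative integers. It consists of linear constraints and of equations $c=a^2$ with $a,c\ge1$. The linear constraints go into $\mathcal P$. By Lemma 13, it remains to enforce $c=a^2$ by blocks.

(a) Add a variable $t\in[0,1]$ and enforce $ta=1$ and $tc=a$ by product blocks.

(b) Start from the game in (a), without sharing the constraints. Every bilinear cost term has the form $\omega y$, where $y$ is an own variable and $\omega$ is affine in the rival's variables. Give the player a new variable $\omega'$ with the constraint $\omega'=\omega$, and replace the term by $\frac12(\omega'+y)^2$. If $y$ is binary, also subtract $\frac12y$.

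The new costs are convex and depend only on the own variables. Up to terms that the player cannot influence, the only change is an additional cost $\frac12y_1^2$ in the product blocks. A pair of these now enforces $c=wt-\frac12t^2$. To enforce $c=wt$, add a variable $c'$ to $v$ and use two pairs, one for $c'=-\frac12t^2$ and one for $c+c'=wt-\frac12t^2$.

(c) Use nonconvex blocks for $(2a)^2+(c-1)^2=(c+1)^2$. All costs are integer-valued, so $V^*\ge1$ if there is no NE. ∎

Consider the classes of player-convex games obtained by allowing or excluding each of $Q\ne0$, $C\ne0$, and $B^{\rm con}\ne0$. By Theorem 12 and Lemma 11, existence reduces to a first-order sentence if $B^{\rm con}=0$ or if $Q=0$ and $C=0$. By Theorem 14, it is undecidable in all other classes. Part (c) shows that Theorem 9 needs convexity.

### 5.3. Computational Complexity

The class $\exists\mathbb R$ consists of the languages that reduce in polynomial time to the existential theory of the reals. Let $\mathcal K$ be the class of languages of the form

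$$
\{\sigma:\ \exists u\in\{0,1\}^{q(|\sigma|)}\ \text{with}\ (\sigma,u)\in\mathcal L_1\cap\mathcal L_2\},
$$

where $q$ is a polynomial, $\mathcal L_1\in\exists\mathbb R$, and $\mathcal L_2\in\mathrm{coNP}$. It contains $\Sigma_2^p$ and $\exists\mathbb R$, and it lies in PSPACE by Canny (1988). It equals $\Sigma_2^p$ if and only if $\exists\mathbb R\subseteq\Sigma_2^p$.

**Theorem 15.** *The existence of an NE belongs to $\mathcal K$ for bounded games and for the games of Theorem 12. It is $\mathcal K$-hard for bounded two-player games, both for player-convex NEPs and for games with $Q=0$ and shared constraints. For pure-integer player-convex games, bounded or not, it is $\Sigma_2^p$-complete.*

*Proof.* We start with membership. By boundedness or Theorem 12, it suffices to consider equilibria whose integer part has polynomial encoding length.

Let $w(x)$ be the vector of all monomials of degree at most two in $x$. Every test has the form $a^\top w(x)$. Apply Lemma 1 to $w(x)$, with $H$ consisting of these vectors $a$ and the unit vectors. The resulting $v_1,\dots,v_r$ have polynomial encoding length. We guess them together with $x^{\rm int}$ and check two conditions.

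1. There are $x^{\rm con}$ and $\lambda>0$ with $w(x)=\sum_j\lambda_jv_j$.
2. For each test $a$, no two of the numbers $a^\top v_j$ have opposite signs. Moreover, the signs of $a^\top\sum_jv_j$, read as the signs of the tests, express feasibility and the conditions of Lemma 11.

The first condition is in $\exists\mathbb R$. The second is in coNP, because a violation is witnessed by a single test, short direction, or rule. Together they imply that the tests have these signs at $x$, so $x$ is an NE. Conversely, every NE under consideration provides such a guess.

In a pure-integer player-convex game, we guess $x$ itself. As in the proof of Lemma 11, it suffices to check moves of norm at most $\rho$. This gives membership in $\Sigma_2^p$.

For hardness, fix a language in $\mathcal K$ and an input $\sigma$. The vector $v$ of player 1 includes the string $u$. Solvability in $[1/2,2]^m$ of systems of equations

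$$
\xi_a=1,\qquad\xi_a+\xi_b=\xi_c,\qquad\xi_a\xi_b=1
$$

is $\exists\mathbb R$-complete (Abrahamsen et al. 2022). So $(\sigma,u)\in\mathcal L_1$ reduces to such a system. After padding, $m$ depends only on $\sigma$. A polynomial-size circuit computes from $u$ one indicator bit for each possible equation. We encode its gates by binary variables and linear constraints in $\mathcal P$.

Add variables $\xi\in[1/2,2]^m$ and $c_{ab}\in[0,1]$ to $v$. Enforce $c_{ab}=((\xi_a+\xi_b)/4)^2$ by square blocks, or by product blocks with $w=t$. Then

$$
\xi_a\xi_b=8c_{ab}-2c_{aa}-2c_{bb}.
$$

Each possible equation is now linear. Big-$M$ constraints in $\mathcal P$ impose it whenever its indicator equals one.

Finally, take a polynomial-size circuit $\chi$ such that $(\sigma,u)\in\mathcal L_2$ holds exactly if $\chi(u,y)=0$ for all binary $y$. Add a block with binary variables $u'$, $y$, and gate variables. Its constraints enforce $o=\chi(u',y)$, its flag is $o$, and its cost is

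$$
2\sum_ju'_j(1-2u_j)-o .
$$

The sum is the Hamming distance between $u$ and $u'$, up to a term independent of $u'$. Every optimal solution thus has $u'=u$, and the block accepts if and only if $(\sigma,u)\in\mathcal L_2$.

Lemma 13 completes the reduction. Square blocks give a player-convex NEP, and product blocks give a game with $Q=0$ whose constraints can be shared. If $\mathcal L_1$ is trivial, no continuous variables are needed. This recovers the known $\Sigma_2^p$-hardness. ∎

## 6. Conclusion

For mixed-integer games with convex quadratic costs, no algorithm can decide the existence of an exact equilibrium once the variables are unbounded. The obstruction is the coupling of constraints through continuous variables, combined with quadratic or bilinear costs. An arbitrarily small tolerance removes it: the infimum of the regret can be approximated whenever it is finite, its vanishing can be decided, and a positive infimum has a finite branching proof.

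Algorithm 1 is a decision procedure, and we give neither a running-time bound nor an implementation. The complexity of deciding $V^*=0$ remains open, as does the size of the smallest branching proofs. For practical branch-and-cut methods, a natural next step is to derive the required split directions from the node solutions instead of enumerating them.

## Appendix A. Technical Auxiliary Results

**Lemma 16.** *Let $\mathcal A\subseteq\mathbb R^q$ be semi-algebraic and $e\in\mathcal A$. Then $\mathcal A$ contains a point $e'$ with algebraic coordinates such that, for all $a\in\mathbb Q^q$, the equation $a^\top e'=0$ implies $a^\top e=0$.*

*Proof.* The set $\mathcal A$ is a finite union of images of open cubes $(0,1)^s$ under analytic semi-algebraic maps. This is Proposition 2.9.10 of Bochnak et al. (1998), applied over the real algebraic numbers and transferred to $\mathbb R$. Choose such a map $\psi$ whose image contains $e$. If $s=0$, then $e$ is algebraic and we are done.

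Otherwise, quantifier elimination gives finitely many polynomials in $\mathbb Z[a,\tau]$ whose signs decide whether $a^\top\psi(\tau)=0$. Let $D\ge1$ bound their degrees, and set

$$
\theta=2^{-1/(D+1)^s},\qquad\tau^*_j=\theta^{(D+1)^{j-1}}\quad(j=1,\dots,s).
$$

The number $\theta$ has degree $(D+1)^s$ over $\mathbb Q$. Distinct monomials of degree at most $D$ evaluate at $\tau^*$ to distinct powers of $\theta$ with exponents below $(D+1)^s$. Hence no nonzero rational polynomial of degree at most $D$ vanishes at $\tau^*$.

The point $e'=\psi(\tau^*)$ is algebraic. Fix a rational vector $a$ with $a^\top e'=0$. Each of the above polynomials, specialized at $a$, is either identically zero or nonzero at $\tau^*$. All signs are therefore constant near $\tau^*$, so $a^\top\psi$ vanishes on a neighborhood of $\tau^*$. By analyticity, it vanishes on the whole cube. In particular, $a^\top e=0$. ∎
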